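\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem-main}{Theorem}
\newtheorem{corollary-main}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\va}{\alpha}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title{Short proofs for sets of bounded discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grepstad and Lev proved that a parallelepiped spanned by vectors in $\bz\va+\bz^d$ is a bounded remainder set for the irrational rotation by $\va$, and that Riemann measurable bounded remainder sets of equal measure are equidecomposable by translations from this group.

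We give short, self-contained proofs of both theorems and of the characterization they imply. The first comes from one identity for the convolution of the parallelepiped with a unit cube. The second is proved by cutting each orbit at the points where an ergodic sum is extremal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a vector $\va\in\br^d$ whose coordinates, together with $1$, are linearly independent over $\mathbb Q$, and put
\[
\Gamma=\bz\va+\bz^d .
\]
For a bounded measurable set $S\subset\br^d$, let $\chi_S(x)$ be the number of points of $S$ in $x+\bz^d$. This is a function on the torus $\bt^d=\br^d/\bz^d$. One calls $S$ a \emph{bounded remainder set} (BRS) if, for some constant $C$, the discrepancy
\[
D_n(S,x)=\sum_{k=0}^{n-1}\chi_S(x+k\va)-n\mes S
\]
satisfies $|D_n(S,x)|\leq C$ for all $n$ and almost all $x$.

In dimension one, the intervals with this property are those whose length lies in $\Gamma$, by the work of Hecke \cite{hecke}, Ostrowski \cite{ostrowski} and Kesten \cite{kesten}. Examples in higher dimensions were found by Sz\"usz \cite{szusz} and Liardet \cite{liardet}. Grepstad and Lev \cite{GL} then described all the Riemann measurable bounded remainder sets, that is, all those whose boundary has measure zero. Their description rests on two theorems, and the purpose of this note is to simplify the proofs of both.

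\subsection{}
The first theorem provides the basic examples. By a \emph{$\Gamma$-parallelepiped} we mean a set
\[
P=\{t_1v_1+\dots+t_dv_d \,:\, 0\leq t_k<1\},
\]
where $v_1,\dots,v_d\in\Gamma$ are linearly independent over $\br$. A \emph{transfer function} for $S$ is a bounded measurable function $g$ on $\bt^d$ such that
\begin{equation}\label{eq:cob}
\chi_S(x)-\mes S=g(x)-g(x-\va)\quad\text{a.e.}
\end{equation}

\begin{theorem-main}[{\cite[Theorems 1 and 3.1]{GL}}]\label{thm:1}
Every $\Gamma$-parallelepiped is a bounded remainder set, and has a Riemann integrable transfer function.
\end{theorem-main}

In \cite{GL} the transfer function is recovered from its Fourier series by means of intersection numbers with a closed hypersurface in $\bt^d$. A much shorter proof of the bounded remainder property was given by Haynes, Kelly and Koivusalo \cite{HKK}, following Duneau and Oguey \cite{DO}. They lift the orbit to $\bz^{d+1}$, split this lattice along a hyperplane, and count points in the parallel hyperplanes. This gives a bijection of bounded displacement from the visiting times to an arithmetic progression, whose step is then identified by the ergodic theorem.

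The proof below needs no lifting, lattice splitting, bijection or equidistribution. It consists of the identity \eqref{eq:key}, which also displays the transfer function. The function used there, a convolution of fundamental domains, is a familiar example of a function tiling with two lattices, see \cite{KP}.

\subsection{}
Two bounded measurable sets $A,B$ are \emph{$\Gamma$-equidecomposable} if $A$ can be cut into finitely many measurable pieces which, after each is translated by a vector in $\Gamma$, partition $B$. Sets of measure zero are disregarded in both partitions. A \emph{polytope} means a finite union of $d$-dimensional simplices.

\begin{theorem-main}[{\cite[Theorem 2]{GL}}]\label{thm:2}
If $A$ and $B$ are Riemann measurable bounded remainder sets with $\mes A=\mes B$, then they are $\Gamma$-equidecomposable with Riemann measurable pieces. If $A$ and $B$ are polytopes, the pieces can be taken to be polytopes.
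\end{theorem-main}

The two theorems together give the characterization.

\begin{corollary-main}[{\cite[Corollary 3 and Theorem 6]{GL}}]\label{cor:1}
A bounded Riemann measurable set of positive measure is a BRS if and only if it is $\Gamma$-equidecomposable, with Riemann measurable pieces, to a $\Gamma$-parallelepiped. In this case it has a Riemann integrable transfer function.
\end{corollary-main}

Theorem \ref{thm:2} is proved in \cite{GL} by a greedy procedure. Most of the work goes into showing that the procedure stops, by comparing the transfer functions of the successive pieces. Etkind, Grepstad, Kolountzakis and Lev \cite[\S3]{EGKL} obtained an equidecomposition with measurable pieces for arbitrary bounded remainder sets of equal measure. They match the visits to $A$ and $B$ in order along each orbit, and then invoke the measurable Hall theorem of Cie\'sla and Sabok \cite{CS}. See also \cite[\S5]{EGKL} for Riemann measurable pieces in the setting of one-dimensional model sets.

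We too match the visits in order, but we first cut each orbit into finite blocks which meet $A$ and $B$ equally often. Matching inside such blocks is a standard device for Cantor minimal systems, see Glasner and Weiss \cite{GW}. The point here is that an extremal ergodic sum tells us where to cut (Lemma \ref{lem:cut}). No iteration or matching theorem is needed, and multiplicities require no separate treatment.

\subsection{}
In \S\ref{sec:prelim} we recall two known facts, with their proofs. Theorem \ref{thm:1} is proved in \S\ref{sec:piped}, and Theorem \ref{thm:2} and Corollary \ref{cor:1} in \S\ref{sec:equi}. In \S\ref{sec:remarks} we show that the same construction covers sets which are not Riemann measurable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Telescoping sums}
Functions and sets on $\bt^d$ are identified with $\bz^d$-periodic ones on $\br^d$. A set $S$ which has a transfer function $g$ is a BRS, since \eqref{eq:cob} gives
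\[
D_n(S,x)=g(x+(n-1)\va)-g(x-\va)\quad\text{a.e.}
\]
Transfer functions will be produced by the following observation.

\begin{lemma}\label{lem:tel}
If $H$ is a Riemann integrable function on $\bt^d$ and $\gamma\in\Gamma$, then
$H(x)-H(x-\gamma)=g(x)-g(x-\va)$ for a Riemann integrable function $g$ on $\bt^d$.
\end{lemma}

\begin{proof}
Write $\gamma=q\va+m$ with $q\in\bz$ and $m\in\bz^d$. Take $g(x)=\sum_{0\leq j<q}H(x-j\va)$ if $q\geq0$, and $g(x)=-\sum_{q\leq j<0}H(x-j\va)$ if $q<0$.
\end{proof}

\subsection{The measure of a bounded remainder set}
The next fact is needed only for Corollary \ref{cor:1}. The first half of its proof goes back to \cite{FKS,petersen}, and the second half is from \cite[Proposition 3.7]{GL}.

\begin{proposition}\label{prop:mes}
If $S$ is a BRS of positive measure, then some $\Gamma$-parallelepiped has the same measure as $S$.
\end{proposition}

\begin{proof}
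The function $u(x)=\liminf_n D_n(S,x)$ is finite a.e.\ and satisfies $u(x)-u(x+\va)=\chi_S(x)-\mes S$ a.e. As $\chi_S$ is integer-valued, $\tau=e^{2\pi i u}$ satisfies $\tau(x+\va)=e^{2\pi i\mes S}\tau(x)$ a.e. Choose $k\in\bz^d$ with $\widehat\tau(k)\neq0$. Comparing the $k$'th Fourier coefficients gives $\mes S=\ip{k}{\va}+r$ for some $r\in\bz$.

Write $k=qm$, where $q\in\bz$ and $m\in\bz^d$ is primitive. Choose a basis $p_1,\dots,p_d$ of $\bz^d$ with $\ip{m}{p_j}=0$ for $j<d$ and $\ip{m}{p_d}=1$. Then $\det(p_1,\dots,p_{d-1},v)=\pm\ip{m}{v}$ for all $v\in\br^d$. So $p_1,\dots,p_{d-1}$ and $q\va+rp_d$ span a parallelepiped of measure $|q\ip{m}{\va}+r|=\mes S$.
\end{proof}

\section{Bounded remainder parallelepipeds}\label{sec:piped}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $L\subset\Gamma$ be the lattice generated by the vectors spanning $P$, and let $Q=[0,1)^d$. The function
\[
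\varphi(x)=\mes\big(P\cap(x+Q)\big)=\int_Q\1_P(x+y)\,dy
\]
is continuous and has compact support. Since $P$ tiles $\br^d$ with $L$, and $Q$ tiles $\br^d$ with $\bz^d$, we have
\[
\sum_{l\in L}\varphi(x+l)=1,\qquad \sum_{m\in\bz^d}\varphi(x+m)=\mes P .
\]
For $l\in L$ put $h_l(x)=\1_P(x)\,\varphi(x+l)$. Only finitely many of these functions are nonzero. We have $\sum_l h_l(x)=\1_P(x)$, while $\sum_l h_l(x-l)=\varphi(x)\sum_l\1_P(x-l)=\varphi(x)$. Hence
\begin{equation}\label{eq:key}
\1_P(x)-\varphi(x)=\sum_{l\in L}\big(h_l(x)-h_l(x-l)\big).
\end{equation}
Sum this identity over the points of $x+\bz^d$. With $H_l(x)=\sum_{m\in\bz^d}h_l(x+m)$, we get
\[
\chi_P(x)-\mes P=\sum_{l\in L}\big(H_l(x)-H_l(x-l)\big).
\]
The sum is finite, each $H_l$ is Riemann integrable, and each $l$ lies in $\Gamma$. By Lemma \ref{lem:tel} the right-hand side equals $g(x)-g(x-\va)$ with $g$ Riemann integrable.
\end{proof}

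\begin{remark}
The identities hold at every point, so the discrepancy is bounded uniformly over all $x$. Moreover, the proof applies to any Riemann measurable fundamental domain of $L$. One example is the parallelepiped spanned by vectors $w_k\in v_k+\spann\{v_1,\dots,v_{k-1}\}$. Indeed, the coordinates of a point in the basis $w_1,\dots,w_d$ can be brought into $[0,1)$ in exactly one way by subtracting integer multiples of $v_d,v_{d-1},\dots,v_1$ in turn. This gives \cite[Theorem 3.8]{GL} as well.
\end{remark}

\section{Equidecomposability}\label{sec:equi}

\subsection{Where to cut the orbits}

\begin{lemma}\label{lem:cut}
Let $f$ be an integer-valued measurable function on $\bt^d$ whose sums $F_n(x)=\sum_{k=0}^{n-1}f(x+k\va)$, $n\geq1$, are uniformly bounded in $L^\infty$. Then one of these sums $F_N$ has a level set $U$ of positive measure such that, for almost every $x$,
\begin{equation}\label{eq:bal}
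\sum_{n=j}^{k-1}f(x+n\va)=0\quad\text{whenever $j<k$ and } x+j\va,\ x+k\va\in U .
\end{equation}
\end{lemma}

\begin{proof}
The norms $\|F_n\|_\infty$ form a bounded set of integers. Let $M=\|F_N\|_\infty$ be the largest of them. Replacing $f$ by $-f$ if necessary, we may assume that $U=\{F_N=M\}$ has positive measure.

Given $x$, define $w:\bz\to\bz$ by $w(0)=0$ and $w(n+1)-w(n)=f(x+n\va)$. For almost every $x$, any two values of $w$ differ by at most $M$. If $x+j\va\in U$ then $w(j+N)=w(j)+M$, which forces $w(j)=\min w$. Thus $w$ takes the same value at all such $j$, and this is \eqref{eq:bal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:proof2}
Apply Lemma \ref{lem:cut} to $f=\chi_A-\chi_B$. This is allowed since $F_n(x)=D_n(A,x)-D_n(B,x)$. The set $X$ of points $x\in\br^d$ satisfying \eqref{eq:bal} has full measure and is invariant under $\Gamma$.

As $A$ and $B$ are Riemann measurable, $F_N$ is constant near almost every point, so $U$ has nonempty interior. Every forward orbit is dense in $\bt^d$ and hence enters this interior. By compactness, there is $K$ such that every orbit visits $U$ at least once in any $K$ consecutive steps.

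\emph{The matching.} Let $x\in X$. Each point of the coset $x+\Gamma$ is uniquely of the form $x+n\va+m$ with $n\in\bz$ and $m\in\bz^d$. We order the coset lexicographically by $(n,m)$. To each pair $j<k$ of consecutive times at which $x+n\va$ visits $U$ we associate the \emph{block}
\[
\{x+n\va+m \,:\, j\leq n<k,\ m\in\bz^d\}.
\]
The blocks partition the coset. Neither they nor the order depend on which point of the coset is chosen as $x$.

By \eqref{eq:bal}, each block contains the same finite number of points of $A$ and of $B$. In each block, send the $i$'th point of $A$ to the $i$'th point of $B$. This defines a bijection $\Phi:A\cap X\to B\cap X$ with $\Phi(a)-a\in\Gamma$.

\emph{The pieces.} Given $a\in A\cap X$, take $x=a$. The times $j\leq0<k$ bounding the block of $a$ can be read off from the values $F_N(a+n\va)$, $|n|\leq K$. Therefore $\Phi(a)-a$ is determined once we know which of the points
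\[
a+n\va+m,\qquad |n|\leq K+N,\quad m\in\bz^d,
\]
lie in $A$ and which lie in $B$. Since $A$ and $B$ are bounded, such a point can lie in $A\cup B$ only if $n\va+m$ belongs to a finite set $E\subset\Gamma$ independent of $a$.

The sets $A-\gamma$ and $B-\gamma$, $\gamma\in E$, thus cut $A$ into finitely many cells, and on the part of each cell lying in $X$ the map $\Phi$ is a single translation. As $\Phi$ is a bijection and $X$ has full measure, the translated cells partition $B$ up to measure zero. The cells are formed from translates of $A$ and $B$ by finitely many intersections and differences. So they are Riemann measurable, and if $A$ and $B$ are polytopes, then every cell of positive measure is a polytope up to a null set. \qed

\subsection{Proof of Corollary \ref{cor:1}}
If $S$ is a Riemann measurable BRS of positive measure, apply Theorem \ref{thm:2} to $S$ and the parallelepiped given by Proposition \ref{prop:mes}. The latter is a BRS by Theorem \ref{thm:1}.

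Conversely, suppose that Riemann measurable sets $S_j$ partition $S$, and that their translates $S_j+\gamma_j$, $\gamma_j\in\Gamma$, partition a $\Gamma$-parallelepiped $P$, up to measure zero. Then $\mes S=\mes P$, and almost everywhere
\[
\chi_S(x)-\mes S=\big(\chi_P(x)-\mes P\big)+\sum_j\big(\chi_{S_j}(x)-\chi_{S_j}(x-\gamma_j)\big).
\]
By Theorem \ref{thm:1} and Lemma \ref{lem:tel}, $S$ has a Riemann integrable transfer function. In particular it is a BRS. \qed

\section{Remarks}\label{sec:remarks}

\subsection{}
In \S\ref{sec:proof2} the bounded remainder hypothesis served only to bound the ergodic sums of $\chi_A-\chi_B$. The proof therefore gives the equidecomposition for any two bounded Riemann measurable sets for which these sums are uniformly bounded, as in \cite[Theorem 7.1]{GL}.

\subsection{}
The same map $\Phi$ proves the theorem of \cite[\S3]{EGKL} without the measurable Hall theorem: \emph{any two bounded remainder sets $A,B$ of the same measure $\mu>0$ are $\Gamma$-equidecomposable with measurable pieces.}

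Indeed, Lemma \ref{lem:cut} still applies. By ergodicity and recurrence, almost every orbit visits $U$ at arbitrarily large positive and negative times. Shrink $X$ to a $\Gamma$-invariant set of full measure on which this holds, and on which the discrepancies of $A$ and $B$ are bounded by a constant $C$. Then the blocks and $\Phi$ are defined as before.

For each $K$ and each $\gamma\in\Gamma$, consider the points $a\in A\cap X$ with $\Phi(a)=a+\gamma$ whose block has $k-j\leq K$. By the argument in \S\ref{sec:proof2}, they form a finite union of cells intersected with $X$. Taking the union over $K$ shows that $\{a:\Phi(a)=a+\gamma\}$ is measurable.

It remains to see that finitely many $\gamma$ occur, which we do by an estimate as in \cite[\S3]{EGKL}. Suppose that in a block starting at time $j$, the $i$'th points of $A$ and $B$ occur at times $j+s$ and $j+t$. The discrepancy bounds give
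\[
s\mu-C<i\leq(s+1)\mu+C,\qquad t\mu-C<i\leq(t+1)\mu+C,
\]
so $|t-s|<1+2C/\mu$. The vector $\Phi(a)-a$ lies in $(t-s)\va+\bz^d$ and in the bounded set $B-A$. Hence it takes only finitely many values.

\end{document}
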